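\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\sprec}{\mathrel{\prec\!\!\prec}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}
\title{On the joint distributions of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
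\maketitle

\begin{abstract}
Inner functions with prescribed joint distribution are constructed. In particular, whenever $\sum|c_{m,n}|\le 1/2$, there are Blaschke products $\varphi,\psi$ vanishing at the origin with
\[
\frac1{2\pi}\int_0^{2\pi}\varphi^m(e^{i\theta})\ol{\psi^n(e^{i\theta})}\dd\theta=c_{m,n},\qquad m,n\ge1,
\]
and the constant $1/2$ is optimal. This is deduced from a characterization of the boundary distributions of all Hardy maps of full rank from a polydisc into $\C^d$. Each of these distributions is also realized on the disc. The closure of the set of independent inner functions is determined as well.
\end{abstract}

\section{Introduction}

\noindent\textbf{Background.}
Write $\D$ for the unit disc, $\T$ for its boundary, and $\sigma_\ell$ for the Haar probability measure on $\T^\ell$, with $\sigma=\sigma_1$. A map $F\in H^p(\D^\ell,\C^d)$, $0<p\le\infty$, has radial limits almost everywhere on $\T^\ell$ \cite[Chapter 3]{Rudin}. We denote by $\mu_F$ the image of $\sigma_\ell$ under these boundary values, and put $F_r(z)=F(rz)$. If the components of $F$ are inner, then $\mu_F$ lives on $\T^d$ and is their \emph{joint distribution}. This note concerns the following question.

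\begin{quote}
\emph{Which measures on $\T^d$ are joint distributions of inner functions?}
\end{quote}

For Haar measure this is Forelli's problem on independent inner functions. It was recently solved by Fu, Guo, Li and Qiu \cite{FGLQ}, who found two independent Blaschke products vanishing at the origin. Using that theorem, Fu, Li and Zhang \cite{FLZ} settled the scalar distribution problem, which goes back to Sundberg \cite{Sundberg} and Bishop \cite{Bishop}. They showed that a probability measure $\mu$ on $\C$ with finite $p$-th moment is the distribution of a nonzero $H^p$ function vanishing at the origin exactly when its potential $\int\log|w-z|\dd\mu(z)$ dominates $\log|w|$, is bounded below, and is continuous off a polar set.

For vector-valued maps there is a classical approximate answer. A compactly supported probability measure $\mu$ on $\C^d$ is a \emph{Jensen measure} if $u(0)\le\int u\dd\mu$ for every plurisubharmonic (psh) function $u$ on $\C^d$. If $F$ is bounded and $F(0)=0$, then $\mu_F$ is a Jensen measure. By Bu and Schachermayer \cite{BS} and Poletsky \cite{Poletsky}, every Jensen measure is a weak limit of such distributions. Exact realization can fail, however. Any probability density on $\T^2$ that is invariant under $z\mapsto e^{i\theta}z$ defines a Jensen measure $\mu$. But if $\int\log|z_1-z_2|\dd\mu=-\infty$, then $\mu=\mu_F$ would force $F_1\equiv F_2$, which is impossible.

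\smallskip\noindent\textbf{Main results.}
We begin with the most concrete statement. The main theorem of \cite{FGLQ} is the case $c_{m,n}=0$.

\begin{theorem}\label{thm:moments}
Let $c_{m,n}\in\C$ satisfy $\sum_{m,n\ge1}|c_{m,n}|\le1/2$. Then there are Blaschke products $\varphi,\psi$ such that
\begin{equation}\label{eq:moments}
\varphi(0)=\psi(0)=0,\qquad \int_\T\varphi^m\ol{\psi^n}\dd\sigma=c_{m,n},\quad m,n\ge1.
\end{equation}
Conversely, if all $c_{m,n}\le0$ and \eqref{eq:moments} has a solution in inner functions, then $\sum|c_{m,n}|\le1/2$.
\end{theorem}

The general result is stated in terms of an order on compactly supported probability measures on $\C^d$. Let $\tau_r$ be the uniform probability measure on the torus $r\T^d$. We write
\begin{align*}
\lambda\prec\nu&\quad\text{if }\textstyle\int u\dd\lambda\le\int u\dd\nu\text{ for all psh functions $u$ on }\C^d,\\
\lambda\sprec\nu&\quad\text{if }\lambda*\tau_\eps\prec\nu\text{ for some }\eps>0,
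\end{align*}
where $*$ is additive convolution. A \emph{chain from $a\in\C^d$} is a sequence
\[
\delta_a=\nu_0\sprec\nu_1\sprec\nu_2\sprec\cdots.
\]
It is \emph{$L^p$-bounded} if the norms of $|z|$ in $L^p(\nu_k)$ are bounded.

\begin{theorem}\label{thm:main}
Let $0<p\le\infty$, $\ell\ge d$ and $a\in\C^d$. For a Borel probability measure $\mu$ on $\C^d$ the following are equivalent.
\begin{enumerate}
\item $\mu=\mu_F$ for some $F\in H^p(\D^\ell,\C^d)$ with $F(0)=a$ whose derivative has rank $d$ at some point.
\item $\mu$ is the weak limit of an $L^p$-bounded chain from $a$.
\end{enumerate}
In this case $\mu$ is also realized on the disc: $\mu=\mu_f$ for some $f\in H^p(\D,\C^d)$ with $f(0)=a$.
\end{theorem}

For $p=\infty$ and $\mu$ carried by $\T^d$, this describes all joint distributions of functionally independent inner functions on a polydisc. For $d=1$ the rank condition only says that $F$ is nonconstant, so the theorem treats in every dimension the problem that \cite{FLZ} solves in dimension one.

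Chains can often be written down. Let $\W$ denote the Wiener algebra of $\T^d$, normed by the sum of the moduli of the Fourier coefficients. Let $\mathcal P_r\mu$ be the Poisson mean of $\mu$, whose Fourier coefficients are $r^{|\alpha|}\widehat\mu(\alpha)$, where $|\alpha|=\sum|\alpha_j|$.

\begin{theorem}\label{thm:torus}
Let $\mu$ be a Jensen measure carried by $\T^d$. Each of the following is the joint distribution of $d$ Blaschke products vanishing at the origin:
\begin{enumerate}
\item $\mathcal P_r\mu$, for every $0<r<1$;
\item $(1-t)\mu+t\sigma_d$, for every $0<t<1$, provided that $\mu\in\W$;
\item $\mu$ itself, if its density is bounded, positive almost everywhere, and invariant under $z\mapsto e^{i\theta}z$ (such a measure is automatically Jensen).
\end{enumerate}
\end{theorem}

Thus, in the Wiener algebra, Jensen's inequality is necessary, and it is sufficient except possibly on the relative boundary of the convex set it defines. The example above shows that $\W$ cannot be replaced by $L^1$ in (ii), and that boundedness cannot be omitted in (iii).

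As in \cite{FGLQ}, the construction alternates two operations, but here no error is ever corrected. Instead, each approximation is kept below the target in the order $\prec$. Proposition~\ref{prop:extend} moves towards the target by adding variables, and Proposition~\ref{prop:reduce} removes these variables again. The existence of independent inner functions is not used, so we also obtain a new proof of it.

Several ideas are borrowed. Approximation by analytic martingales, followed by lacunary substitution, comes from Edgar \cite{Edgar} and \cite{BS}; the new point is that it can be done from below. For $d=1$ the order $\prec$ is the ordering of potentials used in \cite{FLZ}, and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:main} extends \cite[Proposition 4.2]{FLZ}. The lifting by powers in Section~\ref{sec:blaschke} is a device of Bishop \cite{Bishop}.

\smallskip\noindent\textbf{Further applications and related problems.}
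It is asked in \cite{FGLQ} how large the set of independent pairs is. We answer this for the topology of locally uniform convergence, in which the set
\[
\mathcal K_d=\{f\in H^\infty(\D,\C^d):\mu_f\prec\sigma_d\}
\]
is compact.

\begin{theorem}\label{thm:size}
The closure of the set of $d$-tuples of independent inner functions vanishing at the origin is $\mathcal K_d$. The tuples of independent Blaschke products vanishing at the origin form a dense $G_\delta$ subset of $\mathcal K_d$. Moreover, $\mathcal K_d$ contains a norm neighbourhood of $0$ in $(zH^\infty)^d$.
\end{theorem}

Theorem~\ref{thm:main} also gives an exact form of the Bu--Schachermayer--Poletsky theorem.

\begin{corollary}\label{cor:exact}
The following are boundary distributions of maps in $H^\infty(\D,\C^d)$: the convolution $\mu*\tau_\eps$, for any Jensen measure $\mu$ and any $\eps>0$; and the harmonic measure of any bounded domain in $\C^d$ at any of its points.
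\end{corollary}

Applying Theorem~\ref{thm:torus}(iii) on $\T^{d+1}$ shows, in addition, that every bounded, almost everywhere positive probability density on $\T^d$ is the joint distribution of quotients $B_1/B_0,\dots,B_d/B_0$ of Blaschke products.

On the disc the chain condition is sufficient but not necessary, as the pair $(z,z)$ shows. We do not characterize the degenerate distributions that arise in this way. Any such description has to contend with polynomial hulls without analytic structure, which occur even for subsets of $\T^2$ \cite{Alexander}. We also leave open whether $t=0$ is allowed in Theorem~\ref{thm:torus}(ii).

\begin{quote}
\emph{Is every Jensen measure in $\W$ a joint distribution of inner functions?}
\end{quote}

\noindent\textbf{AI Disclosure.} This note, including its proofs, was produced by an AI system.

\section{Prescribed joint distributions}

Fix a smooth radial probability density $\chi_1$ that is positive exactly on the open unit ball. Let $\chi_\eps$ be its dilate to radius $\eps$, and put $u_\eps=u*\chi_\eps$. For psh $u$ we have $u_\eps\downarrow u$, so it suffices to test $\prec$ on smooth functions. Suppose that $u$ is psh only near a compact convex set $E$. Then $\max\{u_\eps,A\dist(\cdot,E)-B\}$, with suitable constants $A,B$, extends $u_\eps|_E$ to a psh function on $\C^d$. Hence such $u$ are also legitimate test functions for measures on $E$.

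It follows that $\prec$ is preserved by convex combinations, by convolution with a fixed measure, by maps holomorphic near such a set $E$, and by weak limits within a fixed compact set. If $\lambda\prec\nu$, then $\lambda$ lives on the convex hull of the support of $\nu$. Also, $\lambda\prec\lambda'\sprec\nu'\prec\nu$ implies $\lambda\sprec\nu$.

For a polyradius $\br$, let $\tau_\br$ be the uniform measure on the corresponding torus; a scalar stands for a polyradius with equal entries. For psh $u$, the mean
\[
M(\br)=M_u(\br)=\int u\dd\tau_\br
\]
is nondecreasing in each $r_j$ and convex in $\log\br$. On the polydisc of polyradius $\br$ we have $u\le H_\br u$, where $H_\br u$ is the Poisson integral of $u$ over that torus. The function $H_\br u$ is harmonic in each variable. These facts give
\begin{equation}\label{eq:tori}
\tau_\br*\tau_\bs\prec\tau_{\br+\bs},\qquad \tau_{b\eps}\prec\chi_\eps\prec\tau_\eps,\quad\text{where }\log b=\int\log|z_1|\dd\chi_1.
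\end{equation}

\subsection{Approximation from below}

\begin{proposition}\label{prop:extend}
Let $f$ be a $\C^d$-valued map, holomorphic near $\ol\D^\ell$, with $\mu_f\prec\nu$, and let $\eps>0$. Then there are maps $P_j$, holomorphic near $\ol\D^{\ell+n_j}$, such that
\[
P_j(z,0)=f(z),\qquad \mu_{P_j}\prec\nu*\tau_\eps,\qquad \mu_{P_j}\to\nu\ \text{ weakly}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\mu_f$, fix $0<t<1$, and let $\nu'=(1-t)\nu+t\lambda$. It suffices to obtain $\mu_{P_j}\to\nu'$, since we may then let $t\to0$ and diagonalize.

The set $\mathcal I=\{\kappa:\lambda\prec\kappa\prec\nu\}$ is convex and weakly compact. Let $\kappa_0\in\mathcal I$ be a convex combination, with positive weights, of a dense sequence in $\mathcal I$. Its support $K$ contains the support of every member of $\mathcal I$. Write $K_s$ for the open $s$-neighbourhood of $K$, and set $\delta=\eps/20$.

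A \emph{walk} is a finite sequence of maps on $\T^{\ell+n}$ of the form
\[
X_0=f(\zeta),\qquad X_i=X_{i-1}+\eta_i\,v_i(\zeta,\eta_1,\dots,\eta_{i-1}),\quad 1\le i\le n,
\]
where the $v_i$ are Borel and $|v_i|<\delta$. We call the sets $X_{i-1}+\ol\D v_i$ its \emph{discs}, and the distribution of $X_n$ its \emph{final law}. If $u$ is continuous and psh on an open set containing all the discs, and is bounded on them, then $u(X_i)$ is a submartingale.

\medskip\noindent\textit{Step 1. Approximation by walks.}
Fix an open ball $B\supset K$, and let $\mathcal E$ be the set of final laws of walks with discs in $B$. This set is convex: take $v_1=0$ and let $\eta_1$ decide which of two walks is followed.

Let $\phi_0$ be a real continuous function on $\ol B$, and define on $B$
\[
\phi_{i+1}(x)=\inf_v\int_\T\phi_i(x+\eta v)\dd\sigma(\eta).
\]
Here $v$ ranges over the vectors with rational coordinates such that $|v|<\delta$ and $x+\ol\D v\subset B$. The $\phi_i$ are uniformly bounded and upper semicontinuous, and they decrease to a function $\phi_\infty$. This limit has the submean property for the above vectors $v$, hence for all small $v$ by Fatou's lemma. So $\phi_\infty$ is psh on $B$.

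Choose at each step the first vector, in a fixed enumeration, that nearly attains the relevant infimum. This gives $\inf_{\kappa\in\mathcal E}\int\phi_0\dd\kappa\le\int\phi_n\dd\lambda$ for every $n$. Therefore
\[
\inf_{\kappa\in\mathcal E}\int\phi_0\dd\kappa\le\int\phi_\infty\dd\lambda\le\int\phi_\infty\dd\nu'\le\int\phi_0\dd\nu'.
\]
By the Hahn--Banach theorem, there is a sequence of walks in $B$ whose final laws tend to $\nu'$.

\medskip\noindent\textit{Step 2. Localization.}
Stop each of these walks at its first position outside $K_\delta$, if there is one. By optional stopping, the law of the stopped position lies between $\lambda$ and the final law in the order $\prec$. Every weak limit of the stopped laws thus belongs to $\mathcal I$ and is carried by $K$. Hence the probability of leaving $K_\delta$ tends to zero.

We now modify the walks three times, keeping $\nu'$ as the limit of the final laws. First, replace the $v_i$ by continuous functions of modulus less than $\delta$, so close to them in $L^1$ that the new walks stay in $K_{2\delta}$ with probability tending to one.

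Next, take a continuous $\vartheta:\C^d\to[0,1]$ that equals $1$ on $K_{2\delta}$ and $0$ off $K_{3\delta}$. Successively replace $v_i$ by $\vartheta(X_{i-1})v_i$, where $X_{i-1}$ is the position of the walk already modified. This changes each walk only on a set of measure tending to zero, and afterwards its discs lie in a compact subset of $K_{4\delta}$.

Finally, approximate the $v_i$ uniformly by trigonometric polynomials, so that the discs remain in $K_{4\delta}$. Denote the resulting final laws by $\lambda_j$.

The triangular substitution
\[
\eta_i\longmapsto\eta_i(\zeta_1\cdots\zeta_\ell\,\eta_1\cdots\eta_{i-1})^{N_i},\qquad 1\le i\le n,
\]
preserves Haar measure. If $N_1,N_2,\dots$ are chosen successively large, it turns $X_n$ into $f(\zeta)+\sum_i\eta_ip_i(\zeta,\eta)$ with analytic polynomials $p_i$. This is our map $P_j$. It satisfies $P_j(z,0)=f(z)$ and $\mu_{P_j}=\lambda_j\to\nu'$.

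\medskip\noindent\textit{Step 3. Domination.}
For a smooth real function $g$ on $\C^d$, let $[g]$ be the supremum over $K_{4\delta}$ of the operator norm of the Levi matrix $(\partial_a\ol\partial_bg)$. Both functions $[g]|z|^2\pm g$ are psh on $K_{4\delta}$, so
\[
\Big|\int g\dd(\lambda_j-\lambda)\Big|\le[g]\int|z|^2\dd(\lambda_j-\lambda)\le C[g].
\]
The same bound holds for the limit $\nu'$. Hence the functionals $\Lambda_j(g)=\int g\dd(\lambda_j-\nu')$ satisfy $|\Lambda_j(g)|\le2C[g]$ and tend to zero for each $g$.

For a smooth psh function $u$, put $D(u)=\int_{K_{6\delta}}\Delta u$. The entries of the Levi matrix of $u$ are bounded by $\Delta u$. Thus the Levi matrix of $u_\delta$ and its first derivatives are $O(D(u))$ on $K_{5\delta}$. By the Arzel\`a--Ascoli theorem, the family $\{u_\delta:D(u)\le1\}$ is totally bounded for the seminorm $[\,\cdot\,]$, so $\Lambda_j\to0$ uniformly on it. There are therefore numbers $\gamma_j\to0$, independent of $u$, with
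\begin{equation}\label{eq:loss}
\int u\dd\lambda_j\le\int u_\delta\dd\lambda_j\le(1-t)\int u_\eps\dd\nu+t\int u_\delta\dd\lambda+\gamma_jD(u).
\end{equation}

The derivative of the spherical mean of $u$ about $x$ with respect to the radius $s$ is a positive multiple of $s^{1-2d}\int_{B(x,s)}\Delta u$. Consequently
\[
u_\eps(x)-u_\delta(x)\ge c\int_{B(x,\eps/2)}\Delta u,
\]
with $c>0$ independent of $u$ and $x$. Since $\kappa_0$ has support $K$, the numbers $\kappa_0(B(y,\eps/2))$ are bounded below for $y\in K_{6\delta}$. Fubini's theorem and $\lambda\prec\kappa_0\prec\nu$ now give a constant $c'>0$ such that
\[
\int u_\delta\dd\lambda\le\int u_\delta\dd\kappa_0\le\int u_\eps\dd\kappa_0-c'D(u)\le\int u_\eps\dd\nu-c'D(u).
\]
Insert this into \eqref{eq:loss}. As soon as $\gamma_j\le tc'$, we obtain $\lambda_j\prec\nu*\chi_\eps\prec\nu*\tau_\eps$.
\end{proof}

\subsection{A lacunary substitution}

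Call $\alpha\in\mathbb Z^d$ \emph{mixed} if it has both a positive and a negative entry. Let $\widehat u_\br(\alpha)$ denote the Fourier coefficients of $\zeta\mapsto u(r_1\zeta_1,\dots,r_d\zeta_d)$. The next estimate is uniform in $\alpha$; its proof is postponed to Section~\ref{sec:fourier}.

\begin{lemma}\label{lem:fourier}
If $u$ is smooth and psh, $\alpha$ is mixed, $s>0$ and $0<q<1$, then
\[
|\widehat u_s(\alpha)|\le\frac2{1-q}\big(M(s)-M(qs)\big).
\]
\end{lemma}

In the monomial $z^\alpha$ below, a negative power $z_j^{-k}$ stands for $\ol z_j^{\,k}$.

\begin{lemma}\label{lem:open}
Let $0<s<1$, and let $\lambda$ be a Jensen measure with support in $s\D^d$. If
\[
\sum_{\alpha\ne0}s^{-|\alpha|}\Big|\int z^\alpha\dd\lambda\Big|\le\frac{1-s}2,
\]
then $\lambda\prec\tau_1$. In particular, there is $\beta_d\in(0,1)$ such that, for all $r>0$, every Jensen measure $\lambda$ carried by $\beta_dr\ol\D^d$ satisfies $\lambda\prec\tau_r$.
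\end{lemma}

\begin{proof}
We have $u\le H_su=\sum\widehat u_s(\alpha)s^{-|\alpha|}z^\alpha$ on $s\D^d$. Since $\lambda$ is Jensen, $\int z^\alpha\dd\lambda=0$ unless $\alpha$ is mixed or zero. Lemma~\ref{lem:fourier} with $q=s$, together with convexity, gives
\[
\int u\dd\lambda\le M(s)+\big(M(s)-M(s^2)\big)\le M(1).
\]
For the last assertion take $s=1/2$, choose $\beta_d$ with $\sum_{\alpha\ne0}(2\beta_d)^{|\alpha|}\le1/4$, and rescale.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $P$ be a $\C^d$-valued map, holomorphic near $\ol\D^{\ell+n}$, and let $0<r<1$. For $\theta\in\T^n$ put
\[
g_{N,\theta}(z)=P\big(rz,\ r\theta_1z_1^N,\ r\theta_2z_1^{N^2},\dots,\ r\theta_nz_1^{N^n}\big),\qquad z\in\ol\D^\ell.
\]
Then $\mu_{g_{N,\theta}}\prec\mu_P$ for all large $N$ and all $\theta$. As $N\to\infty$, uniformly in $\theta$, we have $\mu_{g_{N,\theta}}\to\mu_{P_r}$ weakly and $g_{N,\theta}(z)\to P(rz,0)$ locally uniformly on $\D^\ell$.
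\end{proposition}

\begin{proof}
Let $\lambda$ be the boundary distribution of $z\mapsto r(z,\theta_1z_1^N,\dots,\theta_nz_1^{N^n})$. This is a Jensen measure on $r\T^{\ell+n}$. Its moment of index $\alpha$ has modulus at most $r^{|\alpha|}$, and vanishes if $0<|\alpha|<N$. Hence $\lambda\to\tau_r$, and Lemma~\ref{lem:open} with $s=\sqrt r$ gives $\lambda\prec\tau_1$ for large $N$. Now push forward by $P$. The locally uniform convergence is clear.
\end{proof}

\subsection{The final iteration argument}

\begin{proposition}\label{prop:iterate}
Let $(\nu_k)$ be an $L^p$-bounded chain with weak limit $\mu$, and let $\ell\ge1$. Suppose that $f$ is holomorphic near $\ol\D^\ell$ and $\mu_f\prec\nu_1$. Then $f$ is a locally uniform limit of maps $F\in H^p(\D^\ell,\C^d)$ with $F(0)=f(0)$ and $\mu_F=\mu$.
\end{proposition}

\begin{proof}
Choose $\eps_k>0$ with $\nu_k*\tau_{\eps_k}\prec\nu_{k+1}$. Let $\dist$ be the bounded Lipschitz metric, which metrizes weak convergence. We construct maps $f_1=f,f_2,\dots$, holomorphic near $\ol\D^\ell$, with $f_k(0)=f(0)$ and $\mu_{f_k}\prec\nu_k$.

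Given $f_k$, choose $r_k\in(1-1/k,1)$, larger than the previous radii, such that
\[
|f_k(r_k\zeta)-f_k(\zeta)|<1/k,\qquad\zeta\in\T^\ell.
\]
Then choose $\delta_k>0$, subject to $\delta_k\le\delta_{k-1}/2$ if $k>1$. Proposition~\ref{prop:extend} supplies a map $P$ with $P(z,0)=f_k(z)$, $\mu_P\prec\nu_{k+1}$ and $\dist(\mu_P,\nu_k)<1/k$. Apply Proposition~\ref{prop:reduce} to $P$, with $r$ close to $1$ and then $N$ large. This yields $f_{k+1}$ with $f_{k+1}(0)=f(0)$ and
\[
\mu_{f_{k+1}}\prec\nu_{k+1},\qquad\dist(\mu_{f_{k+1}},\nu_k)<1/k,\qquad|f_{k+1}-f_k|<\delta_k/2\ \text{ on }r_k\ol\D^\ell.
\]

The $f_k$ converge locally uniformly to a map $F$, and $|F-f_k|\le\delta_k$ on $r_k\ol\D^\ell$. For $p<\infty$ the function $|z|^p$ is psh, so
\[
\int|F_r|^p\dd\sigma_\ell\le\sup_k\int|f_k|^p\dd\sigma_\ell\le\sup_k\int|z|^p\dd\nu_k.
\]
For $p=\infty$ the $f_k$ are uniformly bounded. Thus $F\in H^p$, and hence $\mu_{F_{r_k}}\to\mu_F$. On the other hand,
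\[
\dist(\mu_{F_{r_k}},\nu_{k-1})\le\delta_k+\frac1k+\frac1{k-1}\longrightarrow0.
\]
Therefore $\mu_F=\mu$. Finally, $r_1$ may be arbitrarily close to $1$ and $\delta_1$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii). Proposition~\ref{prop:iterate} with $\ell=1$ and $f\equiv a$ realizes $\mu$ on the disc. For $\ell\ge d$, apply it to $f(z)=a+\eps(z_1,\dots,z_d)$, where $\delta_a*\tau_\eps\prec\nu_1$. Any $F$ close enough to $f$ has rank $d$ at the origin, which proves (i).

Conversely, assume (i). It suffices to show that
\begin{equation}\label{eq:strict}
\mu_{F_r}\sprec\mu_{F_s},\qquad 0\le r<s<1,
\end{equation}
for then $\nu_k=\mu_{F_{r_k}}$, with $0=r_0<r_1<\dots\to1$, is the required chain.

Put $\delta=(s-r)/2$. Let $Z$ be the zero set of a $d\times d$ minor of the derivative of $F$ that does not vanish identically. Through each $x\in r\T^\ell$ there is a complex line that meets $Z$ in a discrete set. So $x$ is the centre of a circle $x+\T v$ that misses $Z$, with $v\in\beta_\ell\delta\D^\ell$. By compactness, these circles can all be chosen in one compact set $E\subset(r+\delta)\ol\D^\ell\setminus Z$.

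For $y\in E$, the inverse function theorem provides a holomorphic map $h_y$ with
\[
F(y+h_y(w))=F(y)+w,\qquad|h_y(w)|\le C|w|.
\]
Its domain, a neighbourhood of $0\in\C^d$, and the constant $C$ can be taken independent of $y$. The image of $\tau_\eps$ under $h_y$ is a Jensen measure. If $\eps$ is small, Lemma~\ref{lem:open} shows that it is dominated by the measure $\tau_\delta$ on $\C^\ell$, for every $y\in E$. Hence, for every smooth psh function $u$ on $\C^d$ and $U=u\circ F$,
\[
(u*\tau_\eps)(F(y))\le(U*\tau_\delta)(y),\qquad y\in E.
\]
Average this over the circle centred at $x$. The submean property, followed by Lemma~\ref{lem:open} for the uniform measure on $\T v$, gives
\[
(u*\tau_\eps)(F(x))\le\int_\T(U*\tau_\delta)(x+\eta v)\dd\sigma(\eta)\le(U*\tau_\delta*\tau_\delta)(x).
\]
Integrating over $x\in r\T^\ell$ and using \eqref{eq:tori}, we obtain $\mu_{F_r}*\tau_\eps\prec\mu_{F_s}$. This is \eqref{eq:strict}.
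\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
If $\eps_k$ increases strictly to $\eps$, then $\delta_0$ followed by the measures $\mu*\tau_{\eps_k}$ is a chain, by \eqref{eq:tori}.

Next, let $\Omega_k\Subset\Omega_{k+1}$ be smooth domains that contain a point $a$ and exhaust the given domain. Let $\omega_k$ be their harmonic measures at $a$, and put $\omega_0=\delta_a$. A smooth psh function is subharmonic, so it is dominated in $\Omega_{k+1}$ by the harmonic extension of its boundary values. Hence $\omega_k*\chi_\eps\prec\omega_{k+1}$ for small $\eps$. By \eqref{eq:tori}, $(\omega_k)$ is a chain, and it converges to the harmonic measure of the domain.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:fourier}}\label{sec:fourier}

By scaling we may assume $s=1$. Pick $i,j$ with $\alpha_i>0>\alpha_j$. Let $w$ have entries $w_i=-\alpha_j$, $w_j=\alpha_i$, and zeros elsewhere, so that $w\cdot\alpha=0$. Choose $t\in(0,1)$ so that the smallest entry of $\br=(t^{w_1},\dots,t^{w_d})$ is $q$.

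For $\omega\in\T$, the density $\rho=1+\Rea(\omega\zeta^\alpha)\ge0$ is invariant under $\zeta\mapsto(\eta^{w_1}\zeta_1,\dots,\eta^{w_d}\zeta_d)$, $\eta\in\T$. Since $u(\eta^{w_1}\zeta_1,\dots,\eta^{w_d}\zeta_d)$ is subharmonic in $\eta\in\C$, it follows that
\[
\int u(r_1\zeta_1,\dots,r_d\zeta_d)\rho(\zeta)\dd\sigma_d\le\int u\rho\dd\sigma_d.
\]
As $\omega$ is arbitrary, this means that
\[
|\widehat u_1(\alpha)-\widehat u_\br(\alpha)|\le M(1)-M(\br).
\]
On the torus of polyradius $\br$, the function $H_1u-u$ is nonnegative and has mean $M(1)-M(\br)$. This mean bounds its Fourier coefficients, so
\[
|R\,\widehat u_1(\alpha)-\widehat u_\br(\alpha)|\le M(1)-M(\br),\qquad\text{where }R=r_i^{|\alpha_i|}r_j^{|\alpha_j|}\le q.
\]
Combining the two bounds gives $(1-q)|\widehat u_1(\alpha)|\le2(M(1)-M(\br))\le2(M(1)-M(q))$. \qed

\section{Blaschke products with prescribed joint distributions}\label{sec:blaschke}

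Put $L(z)=\log|z_1\cdots z_d|$. A chain from $0$ will be called \emph{good} if its measures are supported in $\D^d$ and $\int L\dd\nu_k\to0$. Recall that a holomorphic function $B$ on $\D$ with $|B|\le1$ is a Blaschke product if and only if $\int\log|B_r|\dd\sigma\to0$ as $r\to1$.

\begin{proposition}\label{prop:blaschke}
In Proposition~\ref{prop:iterate}, suppose that $\ell=1$ and that the chain is good. Then the components of $F$ can be taken to be Blaschke products.
\end{proposition}

\begin{proof}
We refine the passage from $f_k$ to $f_{k+1}$. Apply Proposition~\ref{prop:extend} with $\eps_k/2$ in place of $\eps_k$, and introduce $d$ further variables $w$ by setting
\[
P(z,\eta,w)=P_j(z,\eta)+\eps w.
\]
Here $\eps\le\eps_k/2$ is fixed so small that $\dist(\nu_k*\tau_\eps,\nu_k)<1/k$. For large $j$, this map has all the properties of $P$ used earlier. The function $L*\tau_\eps=\sum_i\log\max\{|z_i|,\eps\}$ is continuous and dominates $L$. So for large $j$ we also have
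\begin{equation}\label{eq:log}
\int L\dd\mu_P>\int L\dd\nu_k-\frac1k.
\end{equation}

The mean $\int L\dd\mu_{P_r}$ is convex in $\log r$, hence continuous at $r=1$. Thus \eqref{eq:log} holds for $P_r$ when $r$ is close to $1$. The average of $\mu_{g_{N,\theta}}$ over $\theta$ equals $\mu_{P_r}$. We can therefore choose $\theta$ so that \eqref{eq:log} holds for $f_{k+1}=g_{N,\theta}$.

Now choose $r_{k+1}$ so that \eqref{eq:log} holds for $f_{k+1}(r_{k+1}\,\cdot)$ and no component of $f_{k+1}$ vanishes on $|z|=r_{k+1}$. If $\delta_{k+1}$ is small enough, then \eqref{eq:log} persists for $F_{r_{k+1}}$. Consequently $\int L\circ F_{r_k}\dd\sigma\to0$. Each component of $F$ is bounded by $1$, and so is a Blaschke product.
\end{proof}

Taking $f=0$, we see that the limit of a good chain is the joint distribution of Blaschke products vanishing at the origin. The next two lemmas supply good chains.

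\begin{lemma}\label{lem:mix}
For $i\ge1$, let $\mu_i$ be the limit of a good chain $(\nu_{i,k})_k$. Suppose that $\tau_c\prec\nu_{i,1}$ for some $c>0$ independent of $i$. Then every countable convex combination $\sum t_i\mu_i$ is the limit of a good chain.
\end{lemma}

\begin{proof}
Take $0<c_1<c_2<\dots<c$ and put
\[
\nu_k=\sum_{i\le k}t_i\nu_{i,k}+\Big(\sum_{i>k}t_i\Big)\tau_{c_k}.
\]
We have $\nu_{i,k}\sprec\nu_{i,k+1}$ and $\tau_{c_k}\sprec\tau_{c_{k+1}}\prec\nu_{k+1,k+1}$. Only finitely many of these relations are needed for each $k$, so $\nu_k\sprec\nu_{k+1}$. Also $\delta_0\sprec\tau_{c_1}\prec\nu_1$. Since $d\log c\le\int L\dd\nu_{i,k}\le0$, dominated convergence finishes the proof.
\end{proof}

Write $\mu^r$ for the image of $\mu$ under $z\mapsto rz$. Given positive integers $m_1,\dots,m_d$, let $\pi(z)=(z_1^{m_1},\dots,z_d^{m_d})$. For continuous $u$, let $\widetilde u(y)$ be the mean of $u$ over $\pi^{-1}(y)$, and define the lift $\pi^*\nu$ by
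\[
\int u\dd\pi^*\nu=\int\widetilde u\dd\nu.
\]
If $u$ is psh, then $\widetilde u$ is continuous and psh off the coordinate hyperplanes, hence everywhere. Thus $\pi^*$ preserves $\prec$.

\begin{lemma}\label{lem:circular}
Let $\mu=\rho\sigma_d$ be as in Theorem~\ref{thm:torus}(iii). Then $\pi^*\mu^r\sprec\pi^*\mu^{r'}$ for $0<r<r'<1$. Consequently, if $1/2=r_1<r_2<\dots\to1$, the measures $\nu_k=\pi^*\mu^{r_k}$ form a good chain with limit $(\rho\circ\pi)\sigma_d$.
\end{lemma}

\begin{proof}
Fix $s\in(r,r')$. We first find $c>0$ such that, for all continuous psh $u$,
\begin{equation}\label{eq:gain}
\int u\dd\mu^{r'}-\int u\dd\mu^r\ge c\,\big(M_u(s)-M_u(r)\big).
\end{equation}
We may assume that $u$ is smooth and, after averaging, invariant under $z\mapsto e^{i\theta}z$. Then $t\mapsto u(e^tx)$ is convex and nondecreasing for each $x$.

Let $A$ be the maximum of $u$ on $s\ol\D^d$, attained at $x^*\in s\T^d$. Let $\gamma\ge0$ be the derivative of $u(e^tx^*)$ at $t=0$. At the point $x=rx^*/(2s)$, convexity and the lower bound for the Poisson kernel give
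\[
\gamma\log(2s/r)\ge A-u(x)\ge H_r(A-u)(x)\ge3^{-d}\big(M_u(s)-M_u(r)\big).
\]
It is therefore enough to bound the left side of \eqref{eq:gain} below by a multiple of $\gamma$, and we may assume $\gamma>0$.

We use Kiselman's minimum principle \cite{Kiselman}: if a psh function of $(\xi,x)\in\C\times\C^d$ does not depend on $\operatorname{Im}\xi$, then its infimum over $\xi$ is psh in $x$ or identically $-\infty$. It shows that
\[
h(x)=\frac1\gamma\inf_{t\in\mathbb R}\big(u(e^tx)-\gamma t-A\big)
\]
is psh. Moreover $h(x^*)=0$, $h(e^tx)=h(x)+t$, and $\gamma h\le u-A$. In particular $h\le\log(r'/s)$ on $r'\T^d$, whereas $h=\frac12\log(r'/s)$ at the interior point $\sqrt{r'/s}\,x^*$.

Poisson majorization at that point gives $\int h^+\dd\tau_{r'}\ge c_1>0$. Since $h^+\le\log(r'/s)$ on $r'\T^d$ and $\rho>0$ almost everywhere, it follows that $\int h^+\dd\mu^{r'}\ge c_2>0$. Neither constant depends on $u$. Finally,
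\[
u(r'\zeta)-u(r\zeta)\ge\max\{0,u(r'\zeta)-A\}\ge\gamma h^+(r'\zeta),\qquad\zeta\in\T^d.
\]
Integrating against $\mu$ proves \eqref{eq:gain}.

Now let $u$ be any smooth psh function, and put $\br=(r^{1/m_j})_j$ and $\bs=(s^{1/m_j})_j$. Applied to $\widetilde u$, inequality \eqref{eq:gain} reads
\[
\int u\dd\pi^*\mu^{r'}-\int u\dd\pi^*\mu^r\ge c\,\big(M_u(\bs)-M_u(\br)\big).
\]
On the other hand, $u*\tau_\eps-u\ge0$ and $\pi^*\mu^r\le\|\rho\|_\infty\tau_\br$. By \eqref{eq:tori} and convexity,
\[
\int(u*\tau_\eps-u)\dd\pi^*\mu^r\le\|\rho\|_\infty\big(M_u(\br+\eps)-M_u(\br)\big)\le\vartheta\|\rho\|_\infty\big(M_u(\bs)-M_u(\br)\big),
\]
provided that $0<\vartheta<1$ and $\br+\eps\le\br^{1-\vartheta}\bs^\vartheta$ in each entry. Choosing first $\vartheta$ and then $\eps$ small gives $\pi^*\mu^r*\tau_\eps\prec\pi^*\mu^{r'}$. The last assertion follows because $\delta_0\prec\pi^*\mu^{1/4}\sprec\pi^*\mu^{1/2}$.
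\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Part (iii) follows from Lemma~\ref{lem:circular} with $\pi$ the identity.

For (i), let $\lambda$ be a Jensen measure with support in $\D^d$. Whenever this support lies in $s\D^d$, define a measure $\mathcal B_s\lambda$ on $s\T^d$ by
\[
\int u\dd\mathcal B_s\lambda=\int H_su\dd\lambda.
\]
For small $\eps$ we have $\lambda*\tau_\eps\prec\mathcal B_s(\lambda*\tau_\eps)=\mathcal B_s\lambda$, so $\lambda\sprec\mathcal B_s\lambda$. Likewise $\mathcal B_s\lambda\sprec\mathcal B_{s'}\mathcal B_s\lambda=\mathcal B_{s'}\lambda$ for $s<s'$. Hence, if $s_k$ increases strictly to $1$, the measures $\mathcal B_{s_k}\lambda$ form a good chain with limit $\mathcal B_1\lambda$. Taking $\lambda=\mu^r$ proves (i), since $\mathcal B_1\mu^r=\mathcal P_r\mu$.

For (ii), write $\mu=\rho\sigma_d$. Choose $1/2\le r_0<r_1<\dots\to1$ with $\|\rho-\mathcal P_{r_{i-1}}\rho\|_\W\le2^{-i-2}t$, and put
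\[
h_i=1+\frac{2^i(1-t)}t\big(\rho-\mathcal P_{r_{i-1}/r_i}\rho\big),\qquad i\ge1.
\]
Since $r_{i-1}/r_i\ge r_{i-1}$, we have $\|h_i-1\|_\W\le1/4$. Thus $h_i$ is a probability density. Because $\mu$ is Jensen, $h_i-1$ has only mixed frequencies. Let $\lambda_i=(h_i\sigma_d)^{r_i}$. By Lemma~\ref{lem:fourier} with $q=1/2$,
\[
\int u\dd\lambda_i\ge M(r_i)-\big(M(r_i)-M(r_i/2)\big)\ge M(1/4).
\]
So $\tau_{1/4}\prec\lambda_i$ for every $i$. Summing a telescoping series, we find
\[
(1-t)\mu+t\sigma_d=(1-t)\,\mathcal B_1\mu^{r_0}+\sum_{i\ge1}2^{-i}t\,\mathcal B_1\lambda_i.
\]
Lemma~\ref{lem:mix} applies to the chains constructed in part (i), and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We must realize the density $1+2\Rea\sum c_{m,n}\ol z_1^{\,m}z_2^n$ on $\T^2$. Since $\sum|c_{m,n}|\le1/2$, it is a countable convex combination of the constant $1$ and of densities
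\[
1+\Rea(\omega\ol z_1^{\,m}z_2^n),\qquad\omega\in\T.
\]
The latter is the density of $\pi^*\mu_\omega$, where $\mu_\omega=(1+\Rea(\omega\ol z_1z_2))\sigma_2$ and $\pi(z)=(z_1^m,z_2^n)$.

By Lemma~\ref{lem:circular}, $\pi^*\mu_\omega$ is the limit of a good chain with $\nu_1=\pi^*\mu_\omega^{1/2}$. The same lemma gives $\tau_c\prec\mu_\omega^{1/2}$ for some $c\in(0,1)$. Rotating $z_2$ shows that $c$ can be taken independent of $\omega$. Hence
\[
\tau_c\prec\tau_{(c^{1/m},\,c^{1/n})}=\pi^*\tau_c\prec\pi^*\mu_\omega^{1/2}
\]
for all $m,n,\omega$. Haar measure is the limit of a good chain $(\tau_{s_k})$ with $s_1=c$. Lemma~\ref{lem:mix} and Proposition~\ref{prop:blaschke} now provide $\varphi$ and $\psi$.

For the converse, the Poisson integral of the joint distribution at the point $(r,r)$ equals $1+2\sum c_{m,n}r^{m+n}$ and is nonnegative. Let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
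A bounded map $f$ belongs to $\mathcal K_d$ if and only if $\mu_{f_r}\prec\sigma_d$ for every $r<1$. In that case $f(0)=0$ and the components of $f$ are bounded by $1$. So $\mathcal K_d$ is compact by Montel's theorem. It contains every independent tuple vanishing at the origin. By Lemma~\ref{lem:open}, it also contains every $f$ with $f(0)=0$ whose components are bounded by $\beta_d$.

Let $f\in\mathcal K_d$ and $0<s<1$. The map $sf_s$ is holomorphic near $\ol\D$, and its distribution is dominated by $\tau_s$. Apply Proposition~\ref{prop:blaschke} to a chain $(\tau_{s_k})$ with $s_1=s$ and $s_k\to1$. It shows that $sf_s$ is a limit of tuples of independent Blaschke products vanishing at the origin. Letting $s\to1$ proves density.

It remains to check the $G_\delta$ property. The components of $f\in\mathcal K_d$ are Blaschke products exactly when, for every $k$, there is $r<1$ with $\int L\circ f_r\dd\sigma>-1/k$. For each $k$ this condition is open, because $r$ can be chosen so that no component vanishes on $|z|=r$.

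Finally, the components of such an $f$ are automatically independent. Indeed, write $\alpha\ne0$ as $\alpha^+-\alpha^-$, and test $\mu_f\prec\sigma_d$ on the functions $|z^{\alpha^+}+\omega z^{\alpha^-}|^2$, $\omega\in\T$. As $\mu_f$ lives on $\T^d$, this gives $\widehat\mu_f(\alpha)=0$. Hence $\mu_f=\sigma_d$.
\end{proof}

\end{document}
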